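# Matrix gaps, truncated moment problems, and the exact range of the operator Fejér–Riesz theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a block Hankel criterion for the truncated matrix or operator moment problem on an arbitrary closed subset of the real line. It uses a matrix analogue of a gap, and it extends Krein's theorem on symmetric operators with one gap to arbitrary closed sets. Two gaps require only a one-parameter family of $2\times2$ weights, while three gaps require weights of unbounded size. We also determine all compact real algebraic sets on which the operator Fejér–Riesz theorem holds, or equivalently, on which Hankel extendability solves the matrix moment problem. They include nonsingular curves of every genus. Unlike in the scalar case, every non-real singular point is an obstruction.

## 1. Introduction

Let $\mathcal H$ be a complex Hilbert space. An *operator polynomial* has bounded operators as coefficients, and $F^*(z)=F(\bar z)^*$. A *measure* is a positive $B(\mathcal H)$-valued Borel measure, with integrals taken weakly.

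Let $K\subseteq\mathbb R$ be closed and let $s_0,\dots,s_m\in B(\mathcal H)$ be self-adjoint. Following Fritzsche, Kirstein, Mädler and Schröder [FKMS], problem $\mathsf M[K;m,\le]$ asks for a measure $\mu$ on $K$ with
$$\int x^j\,d\mu=s_j\quad(j<m),\qquad \int x^m\,d\mu\le s_m .$$
Problem $\mathsf M[K;m,=]$ asks for equality throughout. For matrix data on a half-line, the first problem is solvable exactly when two block Hankel matrices are positive. The second is solvable exactly when the data have an extension with this property (see [FKMS, §1]). We ask what replaces the first criterion on a general closed set, and how far the second one reaches.

### 1.1 Previous results

* For scalar data on a finite union of intervals, one tests the Hankel matrices weighted by products of the polynomials defining the gaps [KN, KMS].
* For operator data, such scalar weights suffice on an interval [An]. For matrix data they suffice on an interval plus a point [SZ], but not in general [Z]. Jindal and Zalar [JZ] listed all semialgebraic sets for which the natural scalar weights give degree-preserving certificates. Two bounded intervals are already excluded.
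* Derkach and Malamud [DM] described gap-preserving self-adjoint extensions through boundary conditions. Zagorodnyuk [Zg] treated the matrix moment problem with gaps through generalized resolvents. For finitely many intervals one can also search for a splitting of the data, with one summand per interval. These approaches involve an unknown auxiliary object.
* Jindal and Zalar [JZ] proved that an operator polynomial $F\ge0$ on a compact semialgebraic subset of the line or circle is a weighted sum of squares of degree at most $\deg F+c$.
* On nonsingular compact curves of arbitrary genus, Scheiderer proved that nonnegative *scalar* polynomials are sums of squares [S2], with a degree bound of unspecified growth [S5].
* On nonsingular compact surfaces, factorization holds for matrix coefficients, but it fails in general for operator coefficients [DKMV].

### 1.2 Closed subsets of the line

Write $\lambda_1\le\dots\le\lambda_N$ for the eigenvalues of a Hermitian matrix.

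**Definition.** A *matrix gap* of $K$ of size $N$ is a pair $(A,B)$ of Hermitian $N\times N$ matrices such that $B-A$ is positive definite and each interval $(\lambda_i(A),\lambda_i(B))$ is disjoint from $K$. It is *maximal* if each of these intervals is a component of $\mathbb R\setminus K$. Its *weight* is
$$Q_{A,B}(x)=(x-A)(B-A)^{-1}(x-B)=Q_0+Q_1x+Q_2x^2 .$$

**Theorem A.** *Let $K\subseteq\mathbb R$ be any closed set and let $n\ge1$. Problem $\mathsf M[K;2n,\le]$ is solvable if and only if $[s_{i+j}]_{i,j=0}^n\ge0$ and*
$$\big[\,Q_0\otimes s_{i+j}+Q_1\otimes s_{i+j+1}+Q_2\otimes s_{i+j+2}\,\big]_{i,j=0}^{n-1}\ge0\tag{1}$$
*for every matrix gap of $K$.*

*If $\dim\mathcal H=q<\infty$, gaps of size at most $nq$ suffice. If all components of $\mathbb R\setminus K$ are bounded, maximal gaps suffice.*

No nondegeneracy is assumed. Section 2.3 treats the equality problem and odd $m$. In particular, the equality problem of even order on $k$ disjoint compact intervals reduces to the setting of the next theorem.

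For a matrix polynomial $F=\sum F_jx^j$ of degree at most $m$, put $L(F)=\sum F_j\otimes s_j$.

**Theorem B.** *Let $K=\mathbb R\setminus\bigcup_{j=1}^k(a_j,b_j)$, where $a_1<b_1<\dots<a_k<b_k$, and let $n\geq1$.*

1. *If $k=2$, it suffices to check (1) for $A=\operatorname{diag}(a_1,a_2)$ and $B=U_\theta\operatorname{diag}(b_1,b_2)U_\theta^{T}$. Here $U_\theta$ is rotation by $\theta$, and*
$$\sin^2\theta<\frac{(b_1-a_1)(b_2-a_2)}{(a_2-a_1)(b_2-b_1)} .$$
2. *If $(A,B)$ is a maximal gap and only scalars commute with both $A$ and $B$, then $Q_{A,B}$ spans an extreme ray of the cone of quadratic matrix polynomials that are $\ge0$ on $K$.*
3. *If $k\ge3$ and $3\mid q$, there are unsolvable $q\times q$ data $s_0,\dots,s_{2n}$ with the following property. We have $L(F)\ge0$ for every matrix polynomial $F$, of any size and of degree at most $2n$, that is $\ge0$ on $K$ and has rank less than $q$ everywhere.*

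So for three gaps, no family of weights of bounded size, of whatever degrees, can replace (1).

**Corollary C.** *Let $T$ be a closed densely defined symmetric operator and let $K\subseteq\mathbb R$ be closed. Then $T$ has a self-adjoint extension, in a possibly larger space, with spectrum in $K$ if and only if*
$$\big\langle (B-A)^{-1}(T-B)u,\ (T-A)u\big\rangle\ge0\qquad(u\in\mathbb C^N\otimes\operatorname{dom}T)$$
*for every matrix gap $(A,B)$ of $K$.*

The case $N=1$ of this inequality is Krein's condition for a single gap [Kr].

### 1.3 Algebraic sets

Let $V\subset\mathbb R^d$ be a nonempty compact real algebraic set, and let $V_{\mathbb C}$ be its Zariski closure in $\mathbb C^d$. Let $\mathbb C[V]_e$ consist of the restrictions to $V$ of polynomials of degree at most $e$.

A *factorization of degree $e$* of $F$ is an identity $F=G^*G$ on $V$, where $G$ is a polynomial of degree at most $e$ with coefficients in $B(\mathcal H,\mathcal H^m)$ for some finite $m$.

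A real point is an *axial crossing* if its completed real local ring is $\mathbb R[[t_1,\dots,t_r]]/(t_it_j:i<j)$. That is, it lies on $r$ smooth real branches with independent tangents, and on no other branch.

**Theorem D.** *The following are equivalent.*

* (a) *Every operator polynomial that is $\ge0$ on $V$ has a factorization.*
* (b) *There is $c$ such that, for all $\mathcal H$ and $n$, every operator polynomial of degree at most $2n$ that is $\ge0$ on $V$ has a factorization of degree $n+c$.*
* (c) *For each $n$ there is $e\ge n$ with the following property. If a matrix-valued linear map $L$ on $\mathbb C[V]_{2e}$ satisfies $[L(x^{\alpha+\beta})]_{|\alpha|,|\beta|\le e}\ge0$, then its restriction to $\mathbb C[V]_{2n}$ has a representing measure on $V$.*
* (d) *$\dim V\le1$, and every singular point of $V_{\mathbb C}$ is a real axial crossing.*

For example, the real curve $y^2=(1-x^2)(1+x^2)^2$ is a smooth oval, and every scalar polynomial nonnegative on it is a sum of squares [S2]. Yet (a) fails, because of the nodes $(\pm i,0)$.

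The positive part of Theorem D rests on the next result.

**Theorem E.** *Let $C\subseteq\mathbb C^d$ be a nonsingular irreducible affine curve defined over $\mathbb R$. Let $K\subseteq C(\mathbb R)$ be infinite, compact and semialgebraic. There are a constant $c$ and real polynomials $w_1,\dots,w_l$, nonnegative on $K$, with the following property. For all $\mathcal H$ and $n$, every operator polynomial $F$ of degree at most $2n$ that is $\ge0$ on $K$ satisfies*
$$F=\sum_{i=1}^l w_i\,G_i^*G_i\ \text{ on }C,\qquad \deg G_i\le n+c .$$

Given a saturated scalar description of $K$, the finitely many $w_i$ can be rewritten in terms of its generators. So Theorem E extends the main theorem of [JZ] from the line to every genus.

**Corollary F.** *Let $K\subset\mathbb R^d$ be compact and semialgebraic of dimension at most one, with arbitrary singularities. For each $n$, the moment sequences of order $2n$ on $K$ are the projection of the solution set of a finite system of linear equations and linear matrix inequalities. The system does not depend on $\mathcal H$.*

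The scalar case is Scheiderer's theorem on convex hulls of curves [S5].

We do not parametrize solution sets, and we do not estimate $c$.

### 1.4 Results used

**(T1)** [Ro] An operator polynomial of degree at most $2n$ that is $\ge0$ on $\mathbb R$ equals $G^*G$ with $\deg G\le n$.

**(T2)** (Arveson's extension theorem; [Pa, Chapters 4, 6, 7].) Let $\Omega$ be a compact metric space, and let $\mathcal S\subseteq C(\Omega)$ be a self-adjoint subspace containing $1$. A linear map $\mathcal S\to B(\mathcal H)$ is integration against a measure if and only if, applied entrywise, it sends positive matrix functions to positive operators. If $\dim\mathcal H=q$, it suffices to test $q\times q$ functions.

**(T3)** [Ah] A compact connected Riemann surface with nonempty border carries a nonconstant holomorphic function of modulus one on the border.

**(T4)** Three scalar facts:

* (i) On a nonsingular affine real curve with compact real locus, nonnegative polynomials are sums of squares [S2].
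* (ii) If all nonnegative polynomials on a reduced affine real curve are sums of squares, then its real singular points are axial crossings ([S1, Theorem 3.9], [Pl]).
* (iii) If $V$ is compact and $\dim V\ge2$, then for some $n$ there is no $e$ such that all nonnegative polynomials of degree at most $2n$ have factorizations of degree $e$ [S3].

Several ideas have precedents. The divisor $G$ in Proposition 2 is of the type constructed by Gohberg, Lancaster and Rodman [GLR]. Transferring positivity to one interval, and treating isolated points by Douglas' lemma, appear for the line in [JZ]. Trace forms along maps with real fibres are used in [HK]. The patching in Proposition 6 follows [S4, Z].

## 2. Proof of Theorem A

Put $D=B-A$ and $Q=Q_{A,B}$. Since $x-A=(x-B)+D$,
$$Q=(x-B)D^{-1}(x-B)+(x-B)=(x-A)D^{-1}(x-A)-(x-A).\tag{2}$$
So $Q$ is Hermitian, and also $Q=(x-B)D^{-1}(x-A)$.

**Lemma 1.** *Let $B-A>0$ and $x\in\mathbb R$. Then $Q(x)\ge0$ if and only if $x$ lies in none of the intervals $(\lambda_i(A),\lambda_i(B))$.*

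*Proof.* Put $S=(A+B)/2$, $R=D/2$ and $M=R^{-1/2}(x-S)R^{-1/2}$. Then $2Q(x)=R^{1/2}(M^2-I)R^{1/2}$. So $Q(x)\ge0$ exactly when $M$ has no eigenvalue $t\in(-1,1)$.

Now $t$ is an eigenvalue of $M$ exactly when $x=\lambda_i(S+tR)$ for some $i$. On $[-1,1]$, the function $t\mapsto\lambda_i(S+tR)$ increases strictly and continuously from $\lambda_i(A)$ to $\lambda_i(B)$. ∎

### 2.1 A factorization with no loss of degree

Let $\hat K=K\cup\{\infty\}$, a compact subset of the circle $\hat{\mathbb R}$. For $\deg F\le2n$, positivity on $\hat K$ refers to the function $F/(1+x^2)^n$, whose value at $\infty$ is $F_{2n}$.

**Proposition 2.** *Let $F$ be a Hermitian $r\times r$ polynomial of degree $2n$ that is positive definite on $\hat K$. Then*
$$F=P^*P+Z^*Q_{A,B}Z,\qquad \deg P\le n,\quad\deg Z\le n-1,$$
*for a matrix gap $(A,B)$ of size $N\le nr$. The second term may be absent. If all components of $\mathbb R\setminus K$ are bounded, the gap can be taken maximal.*

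*Proof.* By (T1), it suffices to achieve $F\ge Z^*Q_{A,B}Z$ on $\mathbb R$.

*Step 1: simple zeros.* The Hermitian $F'$ of degree at most $2n$ with $F'>0$ on $\hat K$ and $F-F'>0$ on $\hat{\mathbb R}$ form a nonempty open set. The discriminant of $\det F'$ is not identically zero, as diagonal examples show. So we may assume that $\det F$ has $2nr$ simple zeros. After a constant congruence, $F_{2n}=I$. Then
$$F(x)^{-1}=\sum_\lambda \frac{E_\lambda}{x-\lambda},\qquad \operatorname{rank}E_\lambda=1,\quad E_{\bar\lambda}=E_\lambda^* .$$

At a real zero $\lambda$, exactly one eigenvalue of $F$ changes sign. It goes from negative to positive if $E_\lambda\ge0$, and the other way if $E_\lambda\le0$. Since $F>0$ near $\pm\infty$, the two kinds of real zeros are equally numerous.

Let $\alpha_1,\dots,\alpha_N$ be the real zeros with $E_\lambda\le0$, so $N\le nr$. Let $\Lambda$ consist of the other real zeros and the zeros in the upper half-plane. Then $|\Lambda|=nr$.

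*Step 2: interpolation.* Suppose that a polynomial $G$ with $r$ columns satisfies
$$G(\lambda)E_\lambda=0\qquad(\lambda\in\Lambda).\tag{3}$$
Then the residues of $GF^{-1}G^*$ at $\lambda$ and $\bar\lambda$ vanish for $\lambda\in\Lambda$. The remaining residues are $G(\alpha_j)E_{\alpha_j}G(\alpha_j)^*\le0$.

If $G$ is a row of degree less than $n$, then $GF^{-1}G^*=O(x^{-2})$. Its residues sum to zero, so they all vanish, and $GF^{-1}G^*=0$. Since $F>0$ for large $x$, we get $G=0$.

Now (3) imposes $nr$ linear conditions on each row, and rows of degree less than $n$ form a space of dimension $nr$. Hence there is a monic $r\times r$ polynomial $G$ of degree $n$ satisfying (3). Its determinant has degree $nr$ and vanishes on $\Lambda$, so it has no other zeros. Moreover,
$$U(x):=GF^{-1}G^*=I-W^*(x-A)^{-1}W,$$
where $A=\operatorname{diag}(\alpha_j)$ and $W$ is an $N\times r$ matrix. If $N=0$, then $F=G^*G$ and we are done.

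*Step 3: the gap.* Since $K$ contains no zero of $\det F$, we have $U>0$ on $K$. For $x\in K$ and $0\le t\le1$,
$$\det(x-A-tWW^*)=\det(x-A)\,\det\big((1-t)I+tU(x)\big)\ne0 .$$
Put $B=A+WW^*$. By continuity of eigenvalues, each closed interval $[\lambda_i(A),\lambda_i(B)]$ misses $K$. So $(A-\varepsilon,B)$ is a matrix gap for small $\varepsilon>0$.

*Step 4: the identity.* We have $U^{-1}=I+W^*(x-B)^{-1}W$, and therefore
$$F=G^*G+G^*W^*(x-B)^{-1}WG .$$
Let $\Pi$ be the spectral projection of $B$ at an eigenvalue $b$. The residue $G(b)^*W^*\Pi WG(b)$ must vanish, so $\Pi WG(b)=0$. Hence $Z=(x-B)^{-1}WG$ is a polynomial of degree at most $n-1$, and $F=G^*G+Z^*(x-B)Z$. By (2),
$$F-Z^*Q_{A-\varepsilon,B}Z=G^*\big(I-W^*(WW^*+\varepsilon)^{-1}W\big)G\ge0\quad\text{on }\mathbb R .$$

*Step 5: maximal gaps.* Suppose all components of $\mathbb R\setminus K$ are bounded, and let $(A,B)$ be any matrix gap. Keeping eigenvectors fixed, move $\lambda_i(A)$ and $\lambda_i(B)$ to the endpoints of the component containing $(\lambda_i(A),\lambda_i(B))$. This gives a maximal gap $(A',B')$ with $A'\le A$ and $B'\ge B$. The two formulas in (2) give $Q_{A,B}\ge Q_{A',B}\ge Q_{A',B'}$ on $\mathbb R$. ∎

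### 2.2 The criterion

Suppose $\mu$ is a solution. The matrix in (1) is $\int[x^{i+j}Q(x)]\otimes d\mu$, plus $Q_2\otimes(s_{2n}-\int x^{2n}d\mu)$ in the last diagonal block. It is positive by Lemma 1. The same argument applies to $[s_{i+j}]$.

Conversely, the hypotheses give $L(P^*P)\ge0$ and $L(Z^*QZ)\ge0$ whenever $\deg P\le n$ and $\deg Z\le n-1$. Let $F$ be Hermitian of degree at most $2n$ and $\ge0$ on $\hat K$. Apply Proposition 2 to $F+\varepsilon(1+x^2)^nI$ and let $\varepsilon\to0$. This gives $L(F)\ge0$.

In particular, $L(p)=0$ for a real polynomial $p$ that vanishes on $\hat K$. So $p/(1+x^2)^n\mapsto L(p)$ is well defined on a subspace of $C(\hat K)$. By (T2) there is a measure $\nu$ with
$$s_j=\int_{\hat K}\frac{x^j}{(1+x^2)^n}\,d\nu\qquad(0\le j\le 2n).\tag{4}$$
Then $\mu=(1+x^2)^{-n}\nu|_K$ is a solution, with $s_{2n}-\int x^{2n}d\mu=\nu(\{\infty\})$. The last two assertions of the theorem follow from those of (T2) and Proposition 2. ∎

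### 2.3 Other forms of the problem

*Compact $K$, equality.* Fix $t\in K$ and put
$$K'=\{1/(t-x):x\in K\setminus\{t\}\},\qquad s_j'=L\big((t-x)^{2n-j}\big).$$
Sending $\mu$ to the image of $(t-x)^{2n}\mu$ identifies solutions of $\mathsf M[K;2n,=]$ with solutions of $\mathsf M[K';2n,\le]$. The defect in the last moment is $\mu(\{t\})$. If $K$ consists of $k$ disjoint nondegenerate intervals and $t$ is an interior point, then $K'$ is as in Theorem B.

*Odd $m$, with $K\subseteq[\alpha,\infty)$.* Either problem is equivalent to the same problem of order $2m$ on $\{y:\alpha+y^2\in K\}$, with data $s'_{2j}=L((x-\alpha)^j)$ and $s'_{2j+1}=0$. One direction pushes the measure forward, and the other lifts it symmetrically.

*Arbitrary $K$, equality, matrix data.* By Richter's theorem, a solvable problem has a finitely atomic solution. So $\mathsf M[K;m,=]$ is solvable exactly when the data extend to a sequence of even order greater than $m$ that satisfies the conditions of Theorem A.

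## 3. Proofs of Theorem B and Corollary C

**Theorem B(1).** In a maximal gap, $A$ and $B$ are affine functions of two orthogonal projections. Two projections split unitarily into blocks of size one and two. By Lemma 1, each block is a matrix gap.

Blocks of size one are $(a_1,b_1)$ or $(a_2,b_2)$, and both are covered by $\theta=0$. Irreducible blocks of size two have the stated form. For them, $B-A$ has positive trace and determinant
$$(b_1-a_1)(b_2-a_2)-(a_2-a_1)(b_2-b_1)\sin^2\theta .$$
This gives the range of $\theta$.

**Theorem B(2).** Suppose $\deg Q'\le2$ and $0\le Q'\le Q$ on $K$. If $Au=a_ju$, then $Q(a_j)u=0$, and hence $Q'(a_j)u=0$. The same holds for eigenvectors of $B$.

Put $M=Q_2'(B-A)$, so that $Q'-MQ=xE+E_0$ for constant matrices $E,E_0$. Evaluating on eigenvectors gives $EA+E_0=0=EB+E_0$. Hence $E=E_0=0$.

Thus $Q'=MQ=QM^*$. So $M^*$ preserves the spaces $\ker Q(a_j)=\ker(a_j-A)$ and $\ker Q(b_j)=\ker(b_j-B)$. It therefore commutes with $A$ and $B$, and is scalar.

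**Theorem B(3).** Write $q=3r$. Choose positive definite $r\times r$ matrices $X,Y$ such that only scalars commute with both. Put
$$A=\operatorname{diag}(a_1I_r,a_2I_r,a_3I_r),\qquad B=U\operatorname{diag}(b_1I_r,b_2I_r,b_3I_r)U^*,$$
where the unitary $U$ maps the first block onto $\{(v,\varepsilon Xv,\varepsilon Yv)\}$. For small $\varepsilon>0$ we can take $U$ close to $I$, and then $(A,B)$ is a maximal gap.

A Hermitian matrix commuting with $A$ and $B$ has the form $\operatorname{diag}(M_1,M_2,M_3)$ with $M_2X=XM_1$ and $M_3Y=YM_1$. Taking adjoints shows that $M_1$ commutes with $X^2$ and $Y^2$. So the matrix is scalar, and part (2) applies.

Let $\mathcal P$ be the cone of $q\times q$ polynomials of degree at most $2n$ that are $\ge0$ on $K$. Take $t$ in the interior of $K$. Then $F_0=(x-t)^{2n-2}Q_{A,B}$ spans an extreme ray of $\mathcal P$, because $0\le F\le F_0$ on $K$ forces $(x-t)^{2n-2}$ to divide $F$.

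The cone $\mathcal P$ has a compact base. So its elements with $\det F\equiv0$ generate a closed convex cone $\mathcal P_0$, and $F_0\notin\mathcal P_0$ by extremality. Choose Hermitian $s_j$ such that
$$\ell(F)=\sum_j\operatorname{tr}(F_js_j^T)$$
is nonnegative on $\mathcal P_0$ and negative at $F_0$. For $F$ of size $p$, a $p\times q$ matrix $S$, and $\xi=\sum_i Se_i\otimes e_i$, we have
$$\langle L(F)\xi,\xi\rangle=\ell(S^*FS).\tag{5}$$
Hence $L(F)\ge0$ for all $F$ in the statement. But $L(F_0)\not\ge0$, so there is no solution. ∎

**Corollary C.** Necessity follows from the spectral theorem and Lemma 1.

For sufficiency, give $\operatorname{dom}T$ the graph norm. Let $s_0,s_1,s_2$ be the bounded operators on this space that represent the forms $\langle u,v\rangle$, $\langle Tu,v\rangle$ and $\langle Tu,Tv\rangle$. Then $[s_{i+j}]_{i,j=0}^1\ge0$, and the hypothesis is (1) with $n=1$.

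Take $\nu$ from (4). By Naimark's theorem, $\nu=J^*EJ$ for a spectral measure $E$ on $\hat K$. Put
$$\iota=\Big(\int\frac{dE}{x+i}\Big)J,\qquad \tau=\Big(\int\frac{x\,dE}{x+i}\Big)J .$$
By (4),
$$\langle\iota u,\iota v\rangle=\langle u,v\rangle,\qquad\langle\tau u,\iota v\rangle=\langle Tu,v\rangle,\qquad\|\tau u\|=\|Tu\| .$$
So $\iota$ extends to an isometry of the original space into $\operatorname{ran}E(K)$, and the second identity extends to all $v$. Taking $v=Tu$ gives $\|\tau u-\iota Tu\|^2=0$.

The operator $\tilde T=\int_Kx\,dE$ on $\operatorname{ran}E(K)$ is self-adjoint with spectrum in $K$. It satisfies $\tilde T\iota u=E(K)\tau u=\iota Tu$. ∎

## 4. Proof of Theorem E

Let $X$ be the compact Riemann surface completing $C$, with genus $g$ and conjugation $\sigma$. Put $G^*(p)=G(\sigma p)^*$, and call a scalar function *real* if $f^*=f$. Let $\mathcal L(D)$ be the space of meromorphic functions with divisor $\ge-D$.

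Fix an effective $\sigma$-invariant divisor $\Delta$ with support $X\setminus C$. A function has *order at most $n$* if it is a combination of elements of $\mathcal L(n\Delta)$ with operator coefficients.

Let $K_0$ be $K$ without its isolated points. It is a nonempty finite disjoint union of circles and closed arcs. We reduce positivity on $K_0$ to positivity on the half-line.

**Lemma 3.** *For every $P\in X$ there is a real meromorphic function $f$ on $X$ with*
$$f^{-1}([0,\infty])=K_0,\qquad f(P)\ne\infty,\qquad df(P)\ne0 .$$
*The preimage is taken in all of $X$.*

*Proof.* Call a real $f$ *admissible* if $f^{-1}([0,\infty])=K_0$.

*Existence.* Cut $X$ along $K_0$. At an endpoint where $K_0=\{z\ge0\}$, use $\sqrt z$ as coordinate. The result is a compact bordered Riemann surface $\Sigma$, each component of which has nonempty border. The involution $\sigma$ lifts to $\Sigma$ and exchanges the two banks of each cut.

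By (T3) and a Möbius map, there is a meromorphic $\varphi$ on $\Sigma$ with $\operatorname{Im}\varphi>0$ in the interior and with values in $\hat{\mathbb R}$ on the border. The function $\psi=\varphi-\overline{\varphi\circ\sigma}$ has the same properties, and $\psi\circ\sigma=-\bar\psi$.

So $\psi$ takes opposite values on opposite banks. Hence $\psi^2$ descends to a continuous map $f:X\to\mathbb P^1$ that is holomorphic off $K_0$. By Morera's theorem it is holomorphic everywhere, and it is admissible.

*Structure.* Let $f$ be admissible of degree $\nu$, and consider a point of $K_0$ where $f$ has local degree $e$. There $f^{-1}([0,\infty])$ has $2e$ half-branches if $0<f<\infty$, and $e$ half-branches at a zero or pole.

So $f$ is unramified over $(0,\infty)$. Its zeros and poles are simple at endpoints of $K_0$ and double elsewhere. They cut $K_0$ into $\nu$ open arcs, each joining a zero to a pole.

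*Perturbation.* Both $1/f$ and $f+1/f-2$ are admissible, and the latter has degree $2\nu$. So we may assume that $f(P)\ne\infty$ and that $f$ has at least $2g+1$ double zeros. Let $Z$ be the reduced divisor of these double zeros. For real $r\in\mathcal L(Z)$ and small $\varepsilon>0$, put
$$f_\varepsilon=f\,(1+\varepsilon r)^2 .$$
This function has the same pole divisor as $f$. It is nonnegative on $K_0$ and vanishes at the simple zeros of $f$. Near a point of $Z$, in a real coordinate, $f=z^2u$ and $f_\varepsilon=u\,(z+\varepsilon zr)^2$, with $zr$ holomorphic and real. So $f_\varepsilon$ has a zero in $K_0$ near that point.

Thus $K_0$ again contains $\nu$ disjoint open arcs, each joining a zero of $f_\varepsilon$ to a pole. Every $t\in(0,\infty)$ therefore has all its $\nu$ preimages in $K_0$. Since $f_\varepsilon$ is an open map and $K_0$ is closed, $f_\varepsilon$ is admissible.

Suppose $df(P)=0$. The divisor $Z$ is very ample, and $\mathcal L(Z)$ has a real basis. There are two cases.

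* If $P\notin Z$, then $f(P)\ne0$. Choose $r$ with $dr(P)\ne0$. Then $df_\varepsilon(P)\ne0$.
* If $P\in Z$, choose $r$ with a pole at $P$. Then $0<f_\varepsilon(P)<\infty$, so $f_\varepsilon$ is unramified at $P$. ∎

**Lemma 4.** *Let $f$ be admissible of degree $\nu$, with ramification divisor $R$. If $F$ has order at most $2n$ and $F\ge0$ on $K_0$, then*
$$F=G_0^*G_0+f\,G_1^*G_1,\qquad G_j\in\mathcal L(n\Delta+R)\otimes B(\mathcal H,\mathcal H^\nu).$$

*Proof.* Let $X_0=X\setminus f^{-1}(\infty)$. The real functions with divisor $\ge n\Delta$ on $X_0$ form a free $\mathbb R[f]$-module of rank $\nu$. Choose a basis $u_1,\dots,u_\nu$, and let $v_1,\dots,v_\nu$ be the dual basis for the trace to $\mathbb R(f)$. By Dedekind's theorem on the different, $\operatorname{div}v_i\ge-n\Delta-R$ on $X_0$.

The functions $u_iu_jF$ are regular on $X_0$, so
$$\Phi(t)=\Big[\sum_{f(p)=t}u_i(p)u_j(p)F(p)\Big]_{i,j=1}^\nu$$
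is an operator polynomial in $t$. It is $\ge0$ for $t>0$, because the whole fibre lies in $K_0$.

Apply (T1) to $\Phi(y^2)$, and split the factor into its even and odd parts. This gives $\Phi=\Gamma_0^*\Gamma_0+t\,\Gamma_1^*\Gamma_1$ with polynomials $\Gamma_j$. Put $v=\operatorname{col}(v_iI)$ and $G_j=\Gamma_j(f)\,v$.

On a generic fibre $\{p_1,\dots,p_\nu\}$, duality of the bases gives $\sum_iv_i(p_k)u_i(p_l)=\delta_{kl}$. Hence $v^*\Phi(f)v=F$, which is the required identity.

The pole bound on $X_0$ is clear. Finally, approach a pole of $f$ along $K_0$. Then $F$ stays bounded and $f\to+\infty$, so $G_0$ and $G_1$ stay bounded. Hence they have no pole there. ∎

The next lemma converts order into degree. We state it for singular curves too.

**Lemma 5.** *Let $Y\subseteq\mathbb C^d$ be a reduced affine curve, and let $X$ be the completion of its normalization. Let $\Delta$ be the maximum of the pole divisors of the coordinates. A polynomial of degree at most $n$ has order at most $n$. Conversely, there is $c$ such that every polynomial function on $Y$ of order at most $n$ is given by a polynomial of degree at most $n+c$.*

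*Proof.* The first claim is clear. The map $(1:x_1:\dots:x_d):X\to\mathbb P^d$ is finite and pulls $\mathcal O(1)$ back to $\mathcal O(\Delta)$. By Serre's finiteness theorem, $\bigoplus_{n\ge0}\mathcal L(n\Delta)$ is a finitely generated graded $\mathbb C[x_0,\dots,x_d]$-module. So is its submodule $\bigoplus_n(\mathcal L(n\Delta)\cap\mathbb C[Y])$. Represent finitely many homogeneous generators of the submodule by polynomials, and let $c$ bound their degrees. ∎

Theorem E now follows from Lemma 5 and the next proposition.

**Proposition 6.** *There are $c$ and $w_1,\dots,w_l\in\mathbb R[C]$, nonnegative on $K$, such that every $F$ of order at most $2n$ with $F\ge0$ on $K$ equals $\sum w_iG_i^*G_i$, with each $G_i$ of order at most $n+c$.*

*Proof.* All scalar functions chosen below are independent of $F$, $n$ and $\mathcal H$. So each step raises orders by at most a constant.

We first fix $P\in C$ and find $h\in\mathbb R[C]$ with $h(P)\ne0$ such that the conclusion holds for $h^2F$.

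Take $f$ from Lemma 3. The support of $R$ and the poles of $f$ form a finite $\sigma$-invariant set that omits $P$. Choose a function in $\mathbb R[C]$ that is nonzero at $P$ and vanishes on the part of this set in $C$, and also at the isolated points of $K$ other than $P$. Multiplying the identity of Lemma 4 by a high even power of it gives
$$h^2F=G_0^*G_0+w\,G_1^*G_1 .$$
Here all terms are regular on $C$, $h(P)\ne0$, and $w\ge0$ on $K_0\cup(K\setminus\{P\})$. This suffices unless $P$ is isolated in $K$ and $w(P)<0$.

In that case, rescale so that $w(P)=-1$. Since $F(P)\ge0$, Douglas' lemma gives a contraction $T$ with $G_1(P)=TG_0(P)$. Put $U=TG_0$.

Choose $z,b\in\mathbb R[C]$ with $z(P)=0$, $b(P)\ne0$ and $b\,\mathfrak m_P\subseteq(z)$, where $\mathfrak m_P$ is the maximal ideal of $P$. Then $b(G_1-U)=zW$ with $W$ regular, and
$$b^2h^2F=b^2G_0^*(I-T^*T)G_0+\begin{pmatrix}U\\W\end{pmatrix}^{*}M\begin{pmatrix}U\\W\end{pmatrix},\qquad M=\begin{pmatrix}b^2(1+w)&bwz\\bwz&wz^2\end{pmatrix}.$$
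The matrix $M$ is $\ge0$ wherever $w\ge0$, and $M(P)=0$. So $M\ge0$ on $K$.

A symmetric matrix over the discrete valuation ring at $P$ can be diagonalized by congruence. So $S^TMS=\operatorname{diag}(w_1,w_2)$ for a matrix $S$ over $\mathbb R[C]$ with $\det S(P)\ne0$. The $w_i$ are nonnegative on $K$, and
$$(\det S)^2M=(\operatorname{adj}S)^T\operatorname{diag}(w_1,w_2)\operatorname{adj}S .$$
Thus the multiplier $bh\det S$ works at $P$.

It remains to remove the multipliers. They have no common zero on $C$, so finitely many of them satisfy $\sum a_ih_i^2=1$ with $a_i\in\mathbb R[C]$. Rescale so that $\eta=\sum h_i^2$ satisfies $0<\eta\le1$ on $K$. For large $m$, the functions
$$\rho_i=\sum_{j=0}^{m-1}(1-\eta)^j+(1-\eta)^ma_i$$
are positive on $K$, and $\sum\rho_ih_i^2=1$. Then $F=\sum\rho_i\,h_i^2F$ has the required form. ∎

**Proof of Corollary F.** First let $K$ be as in Theorem E. By that theorem and (T2), the data have a representing measure exactly when they extend to a linear map $L$ on polynomials of degree at most $2n+2c+\max\deg w_i$ such that:

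* $L$ kills the polynomials that vanish on $C$;
* $[L(w_ix^{\alpha+\beta})]_{|\alpha|,|\beta|\le n+c}\ge0$ for each $i$.

In general, normalization writes $K$ as a finite union of points and polynomial images of such sets. The measures on $K$ are exactly the sums of push-forwards of measures on these pieces, since the maps have Borel sections. Finite sums and linear images preserve descriptions of the stated kind. ∎

## 5. Proof of Theorem D

Clearly (b) implies (a). By (T2), it also implies (c), with $e=n+c$. We prove (d)⇒(b). We then show that each of (a) and (c) implies the following statement, and that this statement implies (d).

> **(S)** For each $n$ there is $e$ such that every $2\times2$ matrix polynomial of degree at most $2n$ that is $\ge0$ on $V$ has a factorization of degree $e$.

When $\dim V\le1$, components of $V_{\mathbb C}$ that are points split off by idempotents, and we ignore them. Let $C$ be the normalization of $V_{\mathbb C}$. It is a disjoint union of nonsingular real curves, each with compact infinite real locus. Define order as in Lemma 5.

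### 5.1 (d) implies (b)

Let $p_1,\dots,p_k\in C$ be the points over the singular points. By (d), they are real, and $\mathbb C[V]$ consists of the functions in $\mathbb C[C]$ that are constant on the fibres of $C\to V_{\mathbb C}$.

We need $e_i\in\mathbb R[C]$ with $e_i(p_j)=\delta_{ij}$, and with $e_i\ge0$ and $\sum e_i\le1$ on $C(\mathbb R)$. Embed $C$ so that $C(\mathbb R)$ has diameter at most one. With $\rho=|x-p_i|^2$, put
$$b_i=(1-\rho)^m\prod_{j\ne i}\big(1-\rho/\rho(p_j)\big)^2 .$$
For $0\le\rho\le1$ the product is at most $1+M\rho$, for some $M$. So $0\le b_i\le1$ when $m\ge M$. Take $e_i=b_i\prod_{j<i}(1-b_j)$.

Let $F\ge0$ on $V$ have degree at most $2n$. Proposition 6 and (T4)(i), applied on each component, give $F=G^*G$ on $C$ with $G$ of order $n+O(1)$. Polar decomposition gives contractions $U_i$ with $U_iG(p_i)=F(p_i)^{1/2}$. Put
$$G_1=\Big(\sum_i e_iU_i\Big)G .$$
Then $F-G_1^*G_1$ is $\ge0$ on $C(\mathbb R)$ and vanishes at each $p_i$. Factor it on $C$ in the same way as $G_2^*G_2$, with $G_2$ of order $n+O(1)$.

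Now $G_1(p_i)=F(p_i)^{1/2}$ and $G_2(p_i)=0$. So $G_1$ and $G_2$ are constant on fibres and descend to $V$. Lemma 5 gives the degree bound.

### 5.2 Each of (a) and (c) implies (S)

Suppose (S) fails for some $n$. For each $e\ge n$, choose a $2\times2$ polynomial $F_e\ge0$ on $V$, of degree at most $2n$, with no factorization of degree $e$. Scale it so that its coefficients have norm at most one.

Then $\bigoplus_eF_e$ is an operator polynomial that is $\ge0$ on $V$. A factorization of it of degree $e$ would restrict to one of $F_e$, because the restricted coefficients have finite-dimensional ranges. So (a) fails.

Next, the $2\times2$ functions with a factorization of degree $e$ form a closed convex cone. Indeed, take a basis of $\mathbb C[V]_e$ that is orthonormal for a finitely supported scalar measure on $V$. The trace of a Gram matrix of $F$ is then the integral of $\operatorname{tr}F$, so positive Gram matrices of a convergent sequence are bounded.

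Separate $F_e$ from this cone. As in (5), we obtain a $2\times2$-valued map $L$ on $\mathbb C[V]_{2e}$ with positive Hankel matrix and $L(F_e)\not\ge0$. So (c) fails.

### 5.3 (S) implies (d)

Statement (S) includes the scalar case. By (T4)(iii) and (ii), $\dim V\le1$ and all real singular points are axial crossings. Suppose that $P$ is a non-real singular point.

Either two points $p,p'\in C$ lie over $P$, or a single point $p$ does and all functions in $\mathbb C[V]$ have zero derivative there. Accordingly, put
$$\delta(a)=a(p)-a(p')\qquad\text{or}\qquad\delta(a)=a'(p),$$
using a local coordinate in the second case. Then $\delta$ vanishes on $\mathbb C[V]$. Since $P\ne\bar P$, interpolation gives a *real* $w\in\mathbb R[C]$ with $\delta(w)=-i$.

Let $\Sigma\subset C$ be the preimage of the singular set. Let $J$ be the ideal of functions vanishing to order $m$ on $\Sigma$, where $m\ge2$ is so large that $J\subseteq\mathbb C[V]$. Fix a real $b\in J$ that is not identically zero on any component.

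For $t>0$, choose $v_t$ in a fixed finite-dimensional complement of $J$ in $\mathbb C[C]$, so that $v_t-e^{itw}$ vanishes to order $m$ on $\Sigma$. Then $v_t^*v_t\in1+J$. So
$$F_t=\begin{pmatrix}v_t^*v_t&v_t^*b\\ bv_t&b^2\end{pmatrix}$$
has entries in a fixed finite-dimensional subspace of $\mathbb C[V]$. It is $\ge0$ on $V$, because each point of $V$ has a real preimage in $C$.

By (S), there is $e$ independent of $t$ such that $F_t=(g_1,g_2)^*(g_1,g_2)$, for columns $g_1,g_2$ with entries in $\mathbb C[V]_e$. On $C(\mathbb R)$ we have $\|bg_1-v_tg_2\|^2=0$. So we may put
$$u_t=g_1/v_t=g_2/b .$$
This column is regular on $\Sigma$, since $v_t$ has no zero there. It satisfies $u_t^*u_t=1$.

The entries of $u_t$ lie in the fixed finite-dimensional space of those functions in $b^{-1}\mathbb C[V]_e$ that are regular on $\Sigma$. Every linear functional on this space is a linear combination of evaluations at real points with $b\ne0$. At such points $\|u_t\|=1$. Hence the values and first derivatives of $u_t$ on $\Sigma$ are bounded independently of $t$.

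On the other hand, $\delta(v_tu_t)=\delta(g_1)=0$. In the two cases this reads
$$u_t(p)=e^{-t}u_t(p')\qquad\text{or}\qquad u_t(p)=-t^{-1}u_t'(p).$$
So $\|u_t(p)\|\to0$ as $t\to\infty$. This contradicts
$$1=(u_t^*u_t)(p)=u_t(\sigma p)^*\,u_t(p).$$
Hence there is no non-real singular point. ∎

## References

[Ah] L. Ahlfors, Open Riemann surfaces and extremal problems on compact subregions, *Comment. Math. Helv.* 24 (1950).

[An] T. Ando, Truncated moment problems for operators, *Acta Sci. Math. (Szeged)* 31 (1970).

[DKMV] M. Dritschel, I. Klep, S. McCullough, J. Volčič, Addendum to "Factoring non-negative operator valued trigonometric polynomials in two variables", arXiv:2608.23073.

[DM] V. Derkach, M. Malamud, Generalized resolvents and the boundary value problems for Hermitian operators with gaps, *J. Funct. Anal.* 95 (1991).

[FKMS] B. Fritzsche, B. Kirstein, C. Mädler, T. Schröder, On the truncated matricial Stieltjes moment problem $\mathsf M[[\alpha,\infty);(s_j)_{j=0}^m,\le]$, arXiv preprint, 2017.

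[GLR] I. Gohberg, P. Lancaster, L. Rodman, Spectral analysis of selfadjoint matrix polynomials, *Ann. of Math.* 112 (1980).

[HK] C. Hanselka, M. Kummer, Positive Ulrich sheaves, *Canad. J. Math.* 76 (2024).

[JZ] A. Jindal, A. Zalar, Operator Fejér–Riesz theorems with gaps and degree bounds, arXiv:2611.02967.

[KMS] S. Kuhlmann, M. Marshall, N. Schwartz, Positivity, sums of squares and the multi-dimensional moment problem II, *Adv. Geom.* 5 (2005).

[KN] M. G. Krein, A. A. Nudelman, *The Markov Moment Problem and Extremal Problems*, AMS, 1977.

[Kr] M. G. Krein, The theory of self-adjoint extensions of semi-bounded Hermitian transformations and its applications I, *Mat. Sb.* 20 (1947).

[Pa] V. Paulsen, *Completely Bounded Maps and Operator Algebras*, Cambridge, 2002.

[Pl] D. Plaumann, Sums of squares on reducible real curves, *Math. Z.* 265 (2010).

[Ro] M. Rosenblum, Vectorial Toeplitz operators and the Fejér–Riesz theorem, *J. Math. Anal. Appl.* 23 (1968).

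[S1] C. Scheiderer, On sums of squares in local rings, *J. reine angew. Math.* 540 (2001).

[S2] C. Scheiderer, Sums of squares on real algebraic curves, *Math. Z.* 245 (2003).

[S3] C. Scheiderer, Non-existence of degree bounds for weighted sums of squares representations, *J. Complexity* 21 (2005).

[S4] C. Scheiderer, Sums of squares on real algebraic surfaces, *Manuscripta Math.* 119 (2006).

[S5] C. Scheiderer, Semidefinite representation for convex hulls of real algebraic curves, *SIAM J. Appl. Algebra Geom.* 2 (2018).

[SZ] S. Sun, A. Zalar, Matrix Fejér–Riesz type theorem for a union of an interval and a point, arXiv:2507.01357.

[Z] A. Zalar, Matrix Fejér–Riesz theorem with gaps, *J. Pure Appl. Algebra* 220 (2016).

[Zg] S. Zagorodnyuk, On the truncated matrix power moment problem with an open gap, arXiv:1401.5413.
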